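\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\def\Z{\mathbb{Z}}
\def\R{\mathbb{R}}

\newtheorem{theo}{Theorem}[section]
\newtheorem{lem}[theo]{Lemma}
\newtheorem{cor}[theo]{Corollary}
\newtheorem{prob}[theo]{Problem}

\theoremstyle{definition}
\newtheorem{defi}[theo]{Definition}
\newtheorem{rem}[theo]{Remark}

\begin{document}
\title{Forbidden Minors in Higher Dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that Wagner's theorem on planar graphs does not extend to higher
dimensions: for every $k\geq 2$, no finite list of forbidden homological minors
characterizes the $k$-dimensional complexes that embed in $\R^{2k}$. The
counterexamples are balanced and shellable. They include an infinite antichain,
and they settle a finiteness problem of Melikhov in the negative. We then show
that testing for the $k$-dimensional analog of $K_{3,3}$ as a minor is
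NP-complete.
\end{abstract}

\maketitle

\section{Introduction}
By Wagner's theorem \cite{KWagner}, the nonplanarity of a graph is always
witnessed by one of two minors, $K_5$ or $K_{3,3}$. Chudnovsky, Kalai, Nevo, Novik
and Seymour \cite{CKNNS} proved a bipartite version, with $K_{3,3}$ as the only
obstruction. Their note belongs to a program \cite{KNN} that seeks a theory of
minors for balanced simplicial complexes, where the role of planarity is played by
embeddability of a $k$-dimensional complex in $\R^{2k}$. Zaks \cite{Zaks} and Ummel
\cite{Ummel} showed that for $k\geq2$ infinitely many obstructions are needed if
only subdivisions are allowed. This left open whether contractions make the list
finite. Notions of higher-dimensional minors were introduced by Nevo \cite{Nevo},
Melikhov \cite{Mel11} and U.~Wagner \cite{UWagner}. The last one, that of
\emph{homological minors}, includes the other two. Melikhov observed that for
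$k\geq3$ a finite characterization would follow if a certain list of minimal
$(k-1)$-connected complexes were finite. For simply connected $2$-complexes in
$\R^3$, a characterization by forbidden minors was obtained by Carmesin
\cite{Carmesin}.

We show that in $\R^{2k}$ there is no finite list. For all $k\geq2$ and $m$ we
construct a balanced shellable $k$-dimensional complex that does not embed in
$\R^{2k}$, although each of its homological minors with at most $m$ faces is also a
homological minor of a complex that does. This holds over every coefficient ring,
and even if the complex is first subdivided. It follows that homological minors do
not well-quasi-order complexes of dimension two or more, in contrast with the
theorem of Robertson and Seymour \cite{RS20}, and that Melikhov's list is infinite.

Complexes in this paper are finite and, unless stated otherwise, simplicial. A
\emph{$k$-complex} has dimension at most $k$, and its \emph{facets} are its
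$k$-dimensional faces. It is \emph{balanced} if its vertices are colored with $k+1$
colors so that no edge is monochromatic. We write $[3]$ for the complex of three
points and $J_k$ for the join of $k+1$ copies of $[3]$. Thus $J_1=K_{3,3}$, and
$J_k$ does not embed in $\R^{2k}$ \cite{vK}. The space of $k$-cycles of $X$ with
coefficients in $\Z_2$ is denoted by $Z_k(X)$.

Our second result is algorithmic. A fixed graph minor can be detected in polynomial
time \cite{RS13}, and so can embeddability of a $k$-complex in $\R^{2k}$ for fixed
$k\geq3$ \cite{MTW}. We prove that for every $k\geq2$ it is NP-complete to decide
whether $J_k$ is a homological minor over $\Z_2$ of a given $k$-complex.

Section 2 contains the definition of homological minors and the tools we need.
Section 3 gives the construction and its consequences, with one computation
postponed to the Appendix. Section 4 treats the testing problem.

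\section{Homological minors and van Kampen's obstruction}
Let $R$ be a nonzero commutative ring with unit. For a simplicial chain $c$, let
$V(c)$ be the set of vertices of the faces that occur in $c$. The following
definition is due to U.~Wagner \cite{UWagner}; see also \cite{GPPTW}.

\begin{defi}
A complex $H$ is a \emph{homological minor} of $X$ over $R$, written $H<_R X$, if
there is a chain map $\varphi: C_*(H;R)\to C_*(X;R)$ that sends each vertex to a
$0$-chain with coefficient sum $1$ and satisfies
$V(\varphi(\alpha))\cap V(\varphi(\beta))=\emptyset$ whenever $\alpha$ and $\beta$
are disjoint faces of $H$.
\end{defi}

This relation is transitive, and $H<_\Z X$ implies $H<_R X$. Suppose that a
subcomplex of $X$ maps onto $H$ so that the preimage of each $j$-dimensional face
is a $(j-1)$-connected subcomplex. Then $H<_\Z X$ by the acyclic carrier theorem.
Subdivisions, graph minors, and the contractions of \cite{Nevo,Mel11} are all of
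this kind.

Let $X$ be a $k$-complex. Its \emph{deleted product} is the union of the cells
$\alpha\times\beta$ over all pairs of disjoint faces. Let $\overline X$ be its
quotient by the involution that exchanges the factors. A PL map $f:X\to\R^{2k}$ is
\emph{generic} if its only multiple points are finitely many transversal double
points, with preimages in the interiors of facets. The intersection numbers
$f(\sigma)\cdot f(\tau)$ of disjoint facets form an integral $2k$-cocycle on
$\overline X$. We use three classical facts \cite{vK,Shapiro,Wu}; see also
\cite{FKT,Mel09}.
\begin{enumerate}
\item[(V1)] The class $\mathfrak o(X)\in H^{2k}(\overline X;\Z)$ of this cocycle,
\emph{van Kampen's obstruction}, does not depend on $f$. Every cocycle in the class
comes from a generic map.
\item[(V2)] If $X$ embeds in $\R^{2k}$, then $\mathfrak o(X)=0$. For $k\geq3$ the
converse holds.
\item[(V3)] The class $\mathfrak o(X)$ is the pullback of the nonzero element of
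$H^{2k}(\R P^\infty;\Z)=\Z_2$ under the map that classifies the double cover of
$\overline X$. In particular, $2\mathfrak o(X)=0$.
\end{enumerate}

A \emph{certificate} of $X$ is a symmetric matrix $z$ over $\Z_2$, indexed by the
facets, such that every column is a cycle and $z(\sigma,\tau)=0$ whenever
$\sigma\cap\tau\neq\emptyset$. Certificates are exactly the mod $2$ cycles of
dimension $2k$ in $\overline X$, and we regard them as elements of
$Z_k(X)\otimes Z_k(X)$. The \emph{parity} of $z$ is the value of $\mathfrak o(X)$
on $z$, that is,
\[
\sum_{\{\sigma,\tau\}} z(\sigma,\tau)\, f(\sigma)\cdot f(\tau) \pmod 2 .
\]
So the mod $2$ reduction of $\mathfrak o(X)$ is nonzero if and only if $X$ has an
odd certificate. The next lemma collects standard properties; for joins, compare
\cite{Grunbaum,Parsa}.

\begin{lem}\label{lem:basic}
Let $H$, $X$ and $Y$ be $k$-complexes.
\begin{enumerate}
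\item[(a)] Subdividing chains gives a bijection between the certificates of $X$
and those of any subdivision of $X$. It preserves parity and rank.
\item[(b)] If $H<_\Z X$ and $\mathfrak o(X)=0$, then $\mathfrak o(H)=0$. If
$\varphi$ shows that $H<_{\Z_2}X$, then $\varphi\otimes\varphi$ sends each
certificate of $H$ to a certificate of $X$ of the same parity and of no larger
rank.
\item[(c)] Let $g:X\to Y$ be a simplicial map that is injective on each face, and
let $z$ be a certificate of $X$ such that $g(\sigma)\cap g(\tau)=\emptyset$
whenever $z(\sigma,\tau)=1$. Then $(g\otimes g)z$ is a certificate of $Y$ of the
same parity.
\item[(d)] Let $X$ be balanced, and order each color class. Write $\sigma<\tau$ if
in each color the vertex of $\sigma$ strictly precedes that of $\tau$. Then the
parity of $z$ is $\sum_{\sigma<\tau}z(\sigma,\tau)$.
\item[(e)] The certificates of $X*[3]$ are the matrices $\hat z$, one for each
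certificate $z$ of $X$, where $\hat z(\sigma*i,\tau*j)$ is $z(\sigma,\tau)$ for
$i\neq j$ and $0$ for $i=j$. If $X$ is balanced, then $\hat z$ and $z$ have the
same parity.
\end{enumerate}
\end{lem}

\begin{proof}
(a) The cycles of a subdivision are the subdivided cycles of $X$, and two facets
of $X$ meet if and only if some two of their pieces meet. To compare parities, use
a map that is generic for both complexes.

(b) The map $\varphi\otimes\varphi$ restricts to an equivariant,
augmentation-preserving chain map between the deleted products. Their chain
complexes are free over the group ring of the involution, and $S^\infty$ is
acyclic. Hence any two such maps from the deleted product of $H$ to $S^\infty$ are
equivariantly chain homotopic. By (V3), $\varphi\otimes\varphi$ pulls
$\mathfrak o(X)$ back to $\mathfrak o(H)$, and likewise mod $2$.

(c) If $f$ is generic for $Y$, then a small perturbation of $f\circ g$ is generic
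for $X$. It does not change the intersection numbers of facets whose images under
$g$ are disjoint.

(d) Place the vertices on the moment curve in $\R^{2k}$, one color class after
another. Two disjoint facets cross, and then exactly once, if and only if their
vertices alternate along the curve. This means that $\sigma<\tau$ or $\tau<\sigma$.

(e) A certificate of $X*[3]$ is a $3\times3$ block matrix whose diagonal blocks
are zero and whose block rows and block columns sum to zero. So the six other
blocks are equal. The remaining conditions say that this common block is a
certificate of $X$. By (d), the parity is multiplied by $3$.
\end{proof}

The block computation in (e) also shows that $J_k$ has exactly one nonzero
certificate, which equals $1$ on every pair of disjoint facets. By (d) it is odd.

The last lemma of this section confines the crossings of a complex to prescribed
pairs of facets. The Whitney trick is replaced by tubing, so that $k=2$ is allowed.
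A related homological Hanani--Tutte theorem over $\Z_2$ appears in \cite{ABG}.

\begin{lem}\label{lem:tube}
Let $k\geq2$, let $X$ be a $k$-complex, and let $E$ be a set of pairs of disjoint
facets. Suppose that no nonzero certificate vanishes on all of $E$. Then there are
a $k$-complex $Y$ embedded in $\R^{2k}$ and a chain map
$\psi:C_*(X;\Z)\to C_*(Y;\Z)$, sending vertices to vertices, such that
$V(\psi(\alpha))\cap V(\psi(\beta))=\emptyset$ for all disjoint faces
$\alpha,\beta$ with $\{\alpha,\beta\}\notin E$. If $E=\emptyset$, then
$\mathfrak o(X)=0$.
\end{lem}

\begin{proof}
Let $A$ be the group of integral $2k$-cochains of $\overline X$ modulo coboundaries
and cochains supported on $E$. The homomorphisms $A\to\Z_2$ are the certificates
that vanish on $E$, so $A$ is finite of odd order. Since $2\mathfrak o(X)=0$, the
image of $\mathfrak o(X)$ in $A$ is zero. This proves the last assertion. By (V1),
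it also gives a generic map $f$ with $f(\sigma)\cdot f(\tau)=0$ for all pairs of
disjoint facets outside $E$.

For each such pair whose images meet, call its members $\sigma$ and $\tau$. Choose
a PL arc $\gamma$ in the interior of $\tau$ that passes through the preimages in
$\tau$ of all points of $f(\sigma)\cap f(\tau)$, and through no other preimage of a
double point. As $k\geq2$, the arcs for different pairs can be chosen disjoint. Let
$B$ be a small regular neighborhood of $f(\gamma)$. The $2k$-balls $B$ are pairwise
disjoint. Each meets $f(X)$ only in a $k$-ball from the interior of $\tau$, bounded
by a sphere $\Sigma\subset\partial B$, and in small $k$-balls from the interior of
$\sigma$ around the crossings.

Let $d$ be the part of the chain $f(\sigma)$ that lies in $B$. Then $\partial d$ is
a cycle in $\partial B\setminus\Sigma$ whose linking number with $\Sigma$ is
$\pm f(\sigma)\cdot f(\tau)=0$. By Alexander duality, the linking number identifies
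$H_{k-1}(\partial B\setminus\Sigma)$ with $\Z$. Hence $\partial d=\partial c$ for a
PL chain $c$ in $\partial B\setminus\Sigma$. Replace $d$ by $c$ in $f(\sigma)$. This
keeps the boundary of $f(\sigma)$, removes its intersections with $f(\tau)$, and
creates no intersections with the images of other faces. Doing this in every ball
gives $\psi$. Take for $Y$ the $k$-skeleton of a triangulation of a large ball in
which all these chains are simplicial.
\end{proof}

\section{Wagner's theorem for complexes}
Our complexes come from a cone over a graph by attaching disks along chosen cycles,
a familiar way to pass from linking in $\R^3$ to embeddings in $\R^4$
\cite{Holst}. We start from nine pairs of cycles that show $K_{4,4}$ to be
intrinsically linked \cite{Sachs}, and replace one pair by many.

Let $K_{4,4}$ have red vertices $a_0,\dots,a_3$ and blue vertices $b_0,\dots,b_3$.
For $i,j\in\{1,2,3\}$, let $D_{ij}$ be the $4$-cycle $a_0b_0a_ib_j$, and let
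$D'_{ij}$ be the $4$-cycle on the other four vertices.

Fix $N\geq6$ with $N\equiv2\pmod 4$, and put $[N]=\{1,\dots,N\}$. Define a
bipartite graph $G$ as follows. Delete the edges $a_0b_0$ and $a_2b_2$, and put
$u_0=a_0$ and $u'_0=a_2$. For each $s\in[N]$ add red vertices $u_s,u'_s$ and blue
vertices $p_s,p'_s,x_s$. Join $p_s$ to $u_{s-1}$ and $u_s$, join $p'_s$ to
$u'_{s-1}$ and $u'_s$, and join $x_s$ to all four of these vertices. Finally, add
the edges $u_Nb_0$ and $u'_Nb_2$.

For $S\subseteq[N]$, let $P(S)$ be the path from $a_0$ to $b_0$ through
$u_0,\dots,u_N$ that uses $x_s$ when $s\in S$ and $p_s$ otherwise. Define the path
$P'(S)$ from $a_2$ to $b_2$ in the same way, using the $u'_s$ and $p'_s$. Replacing
$a_0b_0$ by $P([N])$ and $a_2b_2$ by $P'(\emptyset)$ gives a subdivision of
$K_{4,4}$ in $G$. Let $\iota$ be the corresponding map on chains.

Let $\Omega$ consist of the eight ordered pairs $(i,j)\neq(1,1)$ and of all
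$2$-element subsets of $[N]$. For $\omega\in\Omega$ define cycles $C_\omega$ and
$C'_\omega$ of $G$ as follows.
\begin{itemize}
\item If $\omega=(i,j)$, then $C_\omega=\iota D_{ij}$ and $C'_\omega=\iota D'_{ij}$.
\item If $\omega$ is a subset $A$, then $C_A$ is $D_{11}$ with $a_0b_0$ replaced by
$P(A)$, and $C'_A$ is $D'_{11}$ with $a_2b_2$ replaced by $P'([N]\setminus A)$.
\end{itemize}
Every edge of $G$ lies in one of these cycles. We view them as chains over $\Z_2$.
Let $\kappa$ be the odd certificate of the $K_{3,3}$ on
$a_1,a_2,a_3,b_1,b_2,b_3$. The following lemma is proved in the Appendix.

\begin{lem}\label{lem:cycles}
\begin{enumerate}
\item[(i)] Two of these cycles are vertex-disjoint if and only if they are
$C_\omega$ and $C'_\omega$ for some $\omega$.
\item[(ii)] $\sum_{\omega}C_\omega\otimes C'_\omega=(\iota\otimes\iota)\kappa$.
\item[(iii)] For $m_\omega\in\Z_2$, the sum
$\sum_\omega m_\omega(C_\omega\otimes C'_\omega+C'_\omega\otimes C_\omega)$ is zero
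if and only if all the $m_\omega$ are equal.
\end{enumerate}
\end{lem}

Take new vertices $o$ and $o_\omega,o'_\omega$ for $\omega\in\Omega$, and put
\[
W=(G*o)\ \cup\ \bigcup_{\omega\in\Omega}
\bigl((C_\omega*o_\omega)\cup(C'_\omega*o'_\omega)\bigr).
\]
For $k\geq2$, let $X_N$ be the join of $W$ with $k-2$ copies of $[3]$. Here is our
main result.

\begin{theo}\label{thm:main}
Let $k\geq2$. The $k$-complex $X_N$ is balanced, shellable, and homotopy equivalent
to a wedge of $2^{k-1}|\Omega|$ spheres of dimension $k$. It has the following
properties.
\begin{enumerate}
\item[(i)] $X_N$ has an odd certificate, and so does not embed in $\R^{2k}$.
\item[(ii)] No proper subcomplex of $X_N$ has a nonzero certificate. If $k\geq3$,
then every proper subcomplex embeds in $\R^{2k}$.
\item[(iii)] Let $H$ have at most $m$ nonempty faces, where $2^m<N$. If $H<_RX'$
for some subdivision $X'$ of $X_N$, then $H<_RY$ for some $k$-complex $Y$ that
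embeds in $\R^{2k}$.
\end{enumerate}
\end{theo}

\begin{proof}
The idea is that $X_N$ has only one nonzero certificate, so that its crossings can
be confined to any one pair of facets in the support of that certificate. A small
minor cannot tell all the vertices $x_s$ apart, and we put the crossing next to two
that it does not distinguish. We divide the argument into five steps.

\smallskip\noindent{\bf (1*)}
{\em $X_N$ is balanced and shellable, with the stated homotopy type.}

\begin{proof}
Give the vertices $o,o_\omega,o'_\omega$ a third color. Since $G$ is connected, the
cone $G*o$ is shellable. Add the other cones one at a time, each with its triangles
in cyclic order. This is a shelling of $W$ in which each of the $2|\Omega|$ cones
contributes one sphere. A join with $[3]$ preserves balancedness and shellability,
and doubles the number of spheres.
\end{proof}

The spheres $S_\omega=C_\omega*o+C_\omega*o_\omega$ and
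$S'_\omega=C'_\omega*o+C'_\omega*o'_\omega$ form a basis of $Z_2(W)$. Put
\[
z=\sum_{\omega\in\Omega}(S_\omega\otimes S'_\omega+S'_\omega\otimes S_\omega).
\]

\smallskip\noindent{\bf (2*)}
{\em The only nonzero certificate of $W$ is $z$, and $z$ is odd.}

\begin{proof}
Expand a certificate in the basis of spheres. The coefficient of the product of two
spheres equals the entry of the certificate at any two triangles taken from their
respective cones with apex different from $o$. If the two underlying cycles of $G$
meet, these triangles can be chosen to meet, so the coefficient is zero. By
Lemma~\ref{lem:cycles}(i), the certificate is
$\sum_\omega m_\omega(S_\omega\otimes S'_\omega+S'_\omega\otimes S_\omega)$. Such a
matrix vanishes on every intersecting pair of triangles, except possibly when both
contain $o$. Its block on those triangles is the sum in
Lemma~\ref{lem:cycles}(iii). So it is a certificate exactly when it is $0$ or $z$.

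Order the color classes, with $o<o'_\omega<o_\omega$ for all $\omega$. For edges
$e,e'$ of $G$, let $\lambda(e\otimes e')$ be $1$ if $e<e'$ in the sense of
Lemma~\ref{lem:basic}(d), and $0$ otherwise. Extend $\lambda$ linearly. The blocks
of $z$ at the pairs of apexes $(o,o'_\omega)$, $(o,o_\omega)$ and
$(o'_\omega,o_\omega)$ are $C_\omega\otimes C'_\omega$,
$C'_\omega\otimes C_\omega$ and $C'_\omega\otimes C_\omega$. All other blocks at
increasing pairs of apexes are zero. By Lemmas~\ref{lem:basic}(d) and
\ref{lem:cycles}(ii), the parity of $z$ is
\[
\sum_\omega\lambda(C_\omega\otimes C'_\omega)
=\lambda\bigl((\iota\otimes\iota)\kappa\bigr).
\]
By Lemma~\ref{lem:basic}(a),(d), this is the parity of $\kappa$, which is odd.
\end{proof}

By Lemma~\ref{lem:basic}(e), $X_N$ also has a unique nonzero certificate, and it is
odd. We call it $z$ as well. Together with (V2), this proves (i).

\smallskip\noindent{\bf (3*)}
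{\em No row of $z$ is zero. For all distinct $s,t\in[N]$ there are facets
$\sigma\ni x_s$ and $\tau\ni x_t$ with $z(\sigma,\tau)=1$.}

\begin{proof}
By Lemma~\ref{lem:basic}(e), it is enough to consider $W$. If $e\in C_\omega$ and
$e'\in C'_\omega$, then $z$ equals $1$ on each of the pairs
\[
(e*o_\omega,\ e'*o'_\omega),\qquad (e*o,\ e'*o'_\omega),\qquad
(e*o_\omega,\ e'*o).
\]
Every triangle occurs in such a pair. For the second assertion, choose a
$2$-element set $A$ that contains $s$ but not $t$. Then $C_A$ passes through $x_s$
and $C'_A$ passes through $x_t$.
\end{proof}

\smallskip\noindent{\bf (4*)} {\em Assertion (ii) holds.}

\begin{proof}
The complex $X_N$ is pure, so a proper subcomplex omits a facet. A certificate of
the subcomplex extends to a certificate of $X_N$ with a zero row, and is therefore
zero by (3*). Now apply Lemma~\ref{lem:tube} with $E=\emptyset$, and then (V2).
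\end{proof}

\smallskip\noindent{\bf (5*)} {\em Assertion (iii) holds.}

\begin{proof}
Let $\varphi$ show that $H<_RX'$. For $s\in[N]$, let $F_s$ be the set of faces
$\alpha$ of $H$ with $x_s\in V(\varphi(\alpha))$. Since $2^m<N$, there are
$s\neq t$ with $F_s=F_t$. By (3*) and Lemma~\ref{lem:basic}(a), the unique nonzero
certificate of $X'$ equals $1$ on a pair of facets $\sigma\ni x_s$ and
$\tau\ni x_t$ of $X'$. Apply Lemma~\ref{lem:tube} to $X'$ with
$E=\{\{\sigma,\tau\}\}$ to obtain $Y$ and $\psi$.

Let $\alpha$ and $\beta$ be disjoint faces of $H$. If $\sigma$ occurred in
$\varphi(\alpha)$ and $\tau$ in $\varphi(\beta)$, then $\alpha\in F_s$ and
$\beta\in F_t=F_s$. So $x_s$ would lie in both $V(\varphi(\alpha))$ and
$V(\varphi(\beta))$, which is impossible. Thus any face of $\varphi(\alpha)$ and
any face of $\varphi(\beta)$ form a disjoint pair outside $E$. It follows that
$(\psi\otimes R)\circ\varphi$ shows that $H<_RY$.
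\end{proof}

This proves the theorem.
\end{proof}

\begin{cor}\label{cor:nolist}
Let $k\geq2$.
\begin{enumerate}
\item[(a)] For no ring $R$ is there a finite family $\mathcal H$ such that a
$k$-complex embeds in $\R^{2k}$ if and only if it has no member of $\mathcal H$ as
a homological minor over $R$. This remains so if minors of subdivisions are
allowed, and if embeddability is replaced by the vanishing of $\mathfrak o$ or of
its mod $2$ reduction.
\item[(b)] If $k\geq3$, then for every finite family of $k$-complexes that do not
embed in $\R^{2k}$, some $X_N$ contains no member of the family as a homological
minor over $\Z$, even after subdivision.
\item[(c)] There are infinitely many balanced shellable $k$-complexes none of which
is a homological minor of another, over $\Z_2$ or over $\Z$.
\end{enumerate}
\end{cor}

\begin{proof}
(a) Let $N$ be large. By Theorem~\ref{thm:main}(i), $X_N$ would contain a member of
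$\mathcal H$. By (iii), so would an embeddable $k$-complex.

(b) For large $N$, a member contained in a subdivision of $X_N$ would be a minor
over $\Z$ of an embeddable $k$-complex. It would then embed, by
Lemma~\ref{lem:basic}(b) and (V2).

(c) Choose $N_1<N_2<\cdots$ so that $\log_2N_{i+1}$ exceeds the number of faces of
$X_{N_i}$, and let $i<j$. Since $X_{N_i}$ has an odd certificate, it is not a minor
over $\Z_2$ of an embeddable $k$-complex. By Theorem~\ref{thm:main}(iii), it is not
a minor of $X_{N_j}$. In the other direction, a minor cannot have more vertices
than the complex that contains it.
\end{proof}

Part (b) rules out a finite list for every notion of minor that implies $<_\Z$.
Next we consider the list of Melikhov \cite{Mel11}, which consists of regular cell
complexes. All that we use about his \emph{cell-like quotients} is that the
preimage of each closed cell is a contractible subcomplex. Such a map is a homotopy
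equivalence over every subcomplex of the target, so this property is preserved by
composition.

\begin{cor}
For every $k\geq3$ there are infinitely many $(k-1)$-connected $k$-dimensional
regular cell complexes that do not embed in $S^{2k}$, while all their proper
subcomplexes and proper cell-like quotients do.
\end{cor}

\begin{proof}
Starting from $X_N$, pass to proper cell-like quotients that do not embed, for as
long as possible. Let $q:X_N\to Y$ be the resulting map. A $j$-cell $c$ of $Y$ gives
$H_j(q^{-1}c,q^{-1}\partial c)\neq0$, so $j\leq k$. Thus $Y$ is $k$-dimensional and
$(k-1)$-connected, and $\dim Z_k(Y)=2^{k-1}|\Omega|$ grows with $N$.

It remains to embed a proper subcomplex $Y_0$. Put $X_0=q^{-1}(Y_0)$. The acyclic
carrier theorem gives a chain map $\varphi$ from $Y_0$ to $X_0$ that is carried by
the preimages of cells. It induces an isomorphism in homology, so it is injective
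on $Z_k(Y_0)$. The definition of a certificate and the bijection of
Lemma~\ref{lem:basic}(a) apply unchanged to regular cell complexes. Disjoint cells
have disjoint preimages, so $\varphi\otimes\varphi$ maps the certificates of $Y_0$
injectively to those of $X_0$. By Theorem~\ref{thm:main}(ii), the barycentric
subdivision of $Y_0$ has no nonzero certificate. It embeds by Lemma~\ref{lem:tube}
and (V2).
\end{proof}

\begin{rem}
Let $\rho(X)$ be the least rank of an odd certificate of $X$, or $\infty$ if there
is none. A nonplanar graph has $\rho\leq6$, by Kuratowski's theorem, whereas
$\rho(X_N)=2^{k-1}|\Omega|$. By Lemma~\ref{lem:basic}, $\rho$ does not decrease
under subdivision or under passing to a minor over $\Z_2$. Nor does it decrease when
two nonadjacent vertices are identified, as in \cite{CKNNS}, provided that no two
$(k-1)$-faces become equal. Indeed, the cycle space is then unchanged, and
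Lemma~\ref{lem:basic}(c) applies. So no sequence of these three operations reduces
$X_N$ to a complex with an odd certificate and fewer than $\rho(X_N)$ facets. We make
no claim about identifications that merge $(k-1)$-faces and do not yield homological
minors. For graphs, bipartite minors are of this sort: they need not be minors in
the usual sense \cite{BV}.
\end{rem}

Since the converse in (V2) fails for $k=2$ \cite{FKT}, our argument leaves the
following open.

\begin{prob}
Does every proper subcomplex of $W$ embed in $\R^4$?
\end{prob}

\section{Testing for a fixed minor}
We reduce from \emph{Label Cover}. An instance consists of a bipartite graph
$(U,F)$ with sides $U_1$ and $U_2$, an alphabet $\Gamma$, and a map
$\pi_e:\Gamma\to\Gamma$ for each $e\in F$. A labeling $\ell:U\to\Gamma$
\emph{satisfies} an edge $e=uv$, where $u\in U_1$ and $v\in U_2$, if
$\pi_e(\ell(u))=\ell(v)$. By \cite{ALMSS,Raz}, for every $\varepsilon>0$ there is an
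alphabet for which it is NP-hard to distinguish instances where some labeling
satisfies all edges from instances where every labeling satisfies less than an
$\varepsilon$-fraction of them. Our decoding of a matrix of low rank into a labeling
is in the spirit of Khot and Saket \cite{KS}.

\begin{theo}\label{thm:NP}
Fix $k\geq2$ and $m\geq 1$. It is NP-hard to distinguish between
\begin{enumerate}
\item[(i)] $k$-complexes that contain a subdivision of $J_k$, and
\item[(ii)] $k$-complexes that have no odd certificate of rank at most $m$.
\end{enumerate}
Consequently, deciding whether $J_k<_{\Z_2}X$ for a given $k$-complex $X$ is
NP-complete.
\end{theo}

\begin{proof}
The last assertion follows by taking $m=3^{k+1}$. Indeed, (i) implies
$J_k<_{\Z_2}X$, while (ii) excludes it by Lemma~\ref{lem:basic}(b), and a chain map
can be checked in polynomial time.

Take an instance of Label Cover with $\varepsilon=1/m^2$, and let $\alpha,\beta$ be
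disjoint facets of $J_k$. Repeated stellar subdivisions of facets leave the
boundary of a simplex intact and produce $n$ disjoint facets in its interior in
$O(n)$ steps. In this way we obtain a subdivision $J$ of $J_k$, of polynomial size,
with pairwise disjoint subdivided simplices $B_u\subset\alpha$ and
$B'_u\subset\beta$ for $u\in U$. We arrange that each of them has an unsubdivided
boundary and contains $|U||\Gamma|$ interior vertices, called \emph{pins}, whose
closed stars are pairwise disjoint and avoid that boundary.

Form $\widetilde X$ by replacing each $B_u$ with copies $B_{u,a}$, $a\in\Gamma$,
glued along their common boundary, and doing the same with each $B'_u$. Let
$g:\widetilde X\to J$ be the map that identifies the copies. Form $X$ from
$\widetilde X$ by identifying a pin of $B_{u,a}$ with a pin of $B'_{v,b}$ whenever
\begin{itemize}
\item $u=v$ and $a\neq b$, or
\item $u\in U_1$, $e=uv\in F$ and $\pi_e(a)\neq b$.
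\end{itemize}
Each pin is used at most once. No two edges are identified, so $X$ and
$\widetilde X$ have the same facets and the same $k$-cycles.

\smallskip\noindent{\bf (1*)}
{\em If a labeling $\ell$ satisfies all edges, then $X$ contains a copy of $J$.}

\begin{proof}
For each $u$, keep only the copies $B_{u,\ell(u)}$ and $B'_{u,\ell(u)}$. No two of
their pins have been identified.
\end{proof}

Now suppose that $X$ has an odd certificate $z$ of rank at most $m$. Every cycle is
constant on the facets of each ball $B_{u,a}$ and $B'_{v,b}$. So $z$ has a single
value $M(u,a;v,b)$ on the pairs of facets from $B_{u,a}$ and $B'_{v,b}$. This value
is zero if the two balls share a pin.

\smallskip\noindent{\bf (2*)}
{\em The sum $\sum_aM(u,a;v,b)$ does not depend on $u$, and the sum
$\sum_bM(u,a;v,b)$ does not depend on $v$. Moreover, $\sum_{a,b}M(u,a;v,b)=1$.}

\begin{proof}
The image under $g$ of a row or column of $z$ is a cycle of $J$, and so is constant
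on $\alpha$ and constant on $\beta$. This gives the first two assertions.

By Lemma~\ref{lem:basic}(c), $z$ is also an odd certificate of $\widetilde X$. If
two disjoint facets of $\widetilde X$ have intersecting images under $g$, then they
lie in two copies of the same ball. These copies meet, so $z$ vanishes on the pair.
By Lemma~\ref{lem:basic}(c) again, $(g\otimes g)z$ is an odd certificate of $J$. It
is therefore the subdivision of the unique nonzero certificate of $J_k$, which
equals $1$ at $(\alpha,\beta)$.
\end{proof}

Put $L_u=\{a\in\Gamma: M(u,a;u,a)=1\}$.

\smallskip\noindent{\bf (3*)}
{\em We have $1\leq|L_u|\leq m$ for every $u$, and $L_v\subseteq\pi_e(L_u)$ for
every edge $e=uv$ with $u\in U_1$.}

\begin{proof}
The matrix $M(u,\cdot\,;u,\cdot)$ is a diagonal submatrix of $z$, so $|L_u|\leq m$.
By (2*), $|L_u|$ is odd. Let $b\in L_v$. By (2*),
\[
\sum_aM(u,a;v,b)=\sum_aM(v,a;v,b)=1,
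\]
so $M(u,a;v,b)=1$ for some $a$. Then $\pi_e(a)=b$, and $M(u,a;v,b')=0$ for all
$b'\neq b$. Using (2*) once more,
\[
M(u,a;u,a)=\sum_{b'}M(u,a;u,b')=\sum_{b'}M(u,a;v,b')=1 .
\]
Thus $a\in L_u$.
\end{proof}

Choose each $\ell(u)$ independently and uniformly from $L_u$. By (3*), each edge is
satisfied with probability at least $1/m^2$, so some labeling satisfies at least an
$\varepsilon$-fraction of the edges. Together with (1*), this proves the theorem.
\end{proof}

\section{Appendix}
We prove Lemma~\ref{lem:cycles}. All coefficients are in $\Z_2$. The index
$\omega=(i,j)$ has \emph{type} $(i,j)$, and every subset $A\in\Omega$ has type
$(1,1)$.

\smallskip\noindent\textbf{Part (i).}
Each cycle contains exactly four of the eight original vertices. So two disjoint
cycles must be $C_\omega$ and $C'_{\omega'}$ with $\omega$ and $\omega'$ of the same
type. If the type is not $(1,1)$, then $\omega=\omega'$, and the two cycles are
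indeed disjoint. For type $(1,1)$, the cycles $C_A$ and $C'_B$ meet exactly in the
vertices $x_s$ with $s\in A\setminus B$. Since $|A|=|B|$, they are disjoint if and
only if $A=B$.

\smallskip\noindent\textbf{Part (ii).}
An edge of $K_{3,3}$ lies in an even number of the cycles $D'_{i1},D'_{i2},D'_{i3}$.
Hence $\sum_jD'_{ij}=0$, and likewise $\sum_iD'_{ij}=0$. Since
$D_{ij}=a_0b_0+b_0a_i+a_0b_j+a_ib_j$, we get
\[
\sum_{i,j}D_{ij}\otimes D'_{ij}=\sum_{i,j}a_ib_j\otimes D'_{ij}=\kappa .
\]
It remains to show that
$\sum_AC_A\otimes C'_A=\iota D_{11}\otimes\iota D'_{11}$.

Let $Q_s$ be the $4$-cycle $u_{s-1}p_su_sx_s$, and let $Q'_s$ be the $4$-cycle
$u'_{s-1}p'_su'_sx_s$. Let $c$ be $D_{11}$ with $a_0b_0$ replaced by
$P(\emptyset)$, and let $c'=\iota D'_{11}$. Then
\[
C_A\otimes C'_A=\Bigl(c+\sum_{s\in A}Q_s\Bigr)\otimes
\Bigl(c'+\sum_{t\notin A}Q'_t\Bigr).
\]
In the sum over all $2$-element sets $A$,
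\begin{itemize}
\item $c\otimes c'$ occurs $\binom N2$ times, which is odd;
\item $Q_s\otimes c'$ occurs $N-1$ times, which is odd;
\item $c\otimes Q'_t$ occurs $\binom{N-1}2$ times, which is even;
\item $Q_s\otimes Q'_t$ occurs $N-2$ times if $s\neq t$, which is even, and never if
$s=t$.
\end{itemize}
Here we used $N\equiv2\pmod4$. The sum is therefore
$(c+\sum_sQ_s)\otimes c'=\iota D_{11}\otimes\iota D'_{11}$.

\smallskip\noindent\textbf{Part (iii).}
By (ii) and the symmetry of $\kappa$, the sum vanishes when all $m_\omega$ are
equal. Conversely, suppose that it vanishes, and let $\mu_{ij}$ be the sum of the
$m_\omega$ over the indices of type $(i,j)$.

Fix $i,j'\in\{1,2,3\}$ and choose $i'\in\{1,3\}\setminus\{i\}$. No cycle
$C'_\omega$ contains $b_0$, so the coefficient of $b_0a_i\otimes a_{i'}b_{j'}$ in the
sum is $\sum_{j\neq j'}\mu_{ij}$. As this is zero for each $j'$, we have
$\mu_{i1}=\mu_{i2}=\mu_{i3}$. The edges $a_0b_j$ give
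$\mu_{1j}=\mu_{2j}=\mu_{3j}$ in the same way. So all the $\mu_{ij}$ are equal.

Since $\binom N2$ is odd, adding $1$ to every $m_\omega$ adds $1$ to every
$\mu_{ij}$. We may therefore assume that all $\mu_{ij}$ are zero, so that only
subsets $A$ can have $m_A\neq0$. Let $s\neq t$. The edge $u_{s-1}x_s$ lies in $C_A$
exactly when $s\in A$, and it lies in no $C'_A$. The edge $u'_{t-1}p'_t$ lies in
$C'_A$ exactly when $t\in A$. Hence the coefficient of
$u_{s-1}x_s\otimes u'_{t-1}p'_t$ is $m_{\{s,t\}}$, and so every $m_A$ is zero.
This proves Lemma~\ref{lem:cycles}. \qed

\end{document}
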